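\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Conventions}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Hypersurfaces of Sebastiani--Thom type]
{Multiplicative Chow--K\"unneth decompositions for hypersurfaces of Sebastiani--Thom type}
\author{Claude}
\date{Autonomous unpublished manuscript}

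\begin{abstract}
We prove that a smooth hypersurface of degree $d$ has a multiplicative Chow--K\"unneth decomposition whenever its equation is a sum of at least $2\log_2 d$ forms in separate variables.
The summands are arbitrary.
In particular, every smooth hypersurface acquires such a decomposition after fewer than $2\log_2 d$ successive cyclic covers.
In fixed degree and large dimension, the hypersurfaces obtained in this way have asymptotically as many moduli as all hypersurfaces.
We show that the problem for sums of $m$ forms is equivalent to the vanishing of the $m$-th modified diagonal of the Fermat curve, and we prove this vanishing far below the bound given by the gonality.
For sums of binary forms we determine all tautological relations on all powers.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The subject of this article is the small diagonal $\delta_3 \subset X^3$ of a smooth hypersurface $X \subset \PP^{n+1}$ of degree $d$.
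Let $h$ be the hyperplane class, let $o=h^n/d$, and let $\tau$ be the primitive part of the diagonal of $X^2$.
In cohomology one has
\begin{equation}\label{BV}
\delta_3=\tau_{1,2}\,o_3+\tau_{1,3}\,o_2+\tau_{2,3}\,o_1+\frac{1}{d^2}\sum_{a+b+c=2n}h_1^ah_2^bh_3^c .
\end{equation}
We call $X$ \emph{multiplicative} if \eqref{BV} holds modulo rational equivalence.
This means exactly that the natural Chow--K\"unneth decomposition of $X$ is multiplicative in the sense of Shen and Vial \cite{SV}.
The basic problem is to find the hypersurfaces with this property.

Quartic surfaces are multiplicative by a theorem of Beauville and Voisin \cite{BV}.
So are all cubics, by the work of Diaz \cite{D} and of Fu, Laterveer and Vial \cite{FLV1}.
For general Calabi--Yau hypersurfaces Voisin \cite{V} proved \eqref{BV} up to an extra term swept out by lines, and conjectured that this term can be removed; see also \cite{Fu}.
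Fu and Vial \cite{FV} conjectured a strong form of multiplicativity for the Fermat hypersurfaces which are Fano or Calabi--Yau.
On the other hand, \eqref{BV} fails for the Fermat quartic curve, whose Ceresa cycle has infinite order \cite{Bl}.

We solve the problem, in every degree, for hypersurfaces whose equation splits into a logarithmic number of pieces.
Write $f\oplus g$ for the sum of two forms in separate variables.
Let $m(d)$ be the least integer $m$ such that
$$2^m-2>(d-1)(d-2).$$
We have $m(d)\leq\lceil 2\log_2 d\rceil$.
For example, $m(5)=4$, $m(9)=6$ and $m(100)=14$.

\begin{thm}\label{main}
Let $X$ be a smooth hypersurface of degree $d\geq 3$ with equation $f_1\oplus\dots\oplus f_m$, where $m\geq m(d)$.
Then $X$ is multiplicative.
In particular, the product of any two cycles of positive codimension on $X$ is a rational multiple of a power of $h$.
\end{thm}

Nothing is assumed about the forms $f_i$ or about the motives of the hypersurfaces they define.
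The problem therefore has a positive answer after stabilization:

\begin{cor}\label{stable}
Let $f$ be any nonsingular form of degree $d\geq 3$ and let $r\geq m(d)-1$.
The hypersurface with equation $f(x)+y_1^d+\dots+y_r^d$ is multiplicative.
For fixed $d$ and $n\to\infty$, the moduli space $\mathcal{M}_{d,n}$ of smooth $n$-dimensional hypersurfaces of degree $d$ contains families of multiplicative hypersurfaces of dimension $(1-o(1))\dim\mathcal{M}_{d,n}$.
\end{cor}

The proof has three steps:
\begin{itemize}
\item
the vanishing of the $m$-th modified diagonal of the Fermat curve for $m\geq m(d)$;
\item
a relation on a Segre variety, which exchanges the number of variables with the number of factors;
\item
a comparison showing that a summand $y^d$ can be replaced by an arbitrary nonsingular form.
\end{itemize}
The last two steps involve no bound on $m$.
They reduce the question for all sums of $m$ forms to a single cycle defined over $\overline{\QQ}$:

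\begin{thm}\label{equiv}
Let $d,m\geq 3$. The following are equivalent:
\begin{enumerate}
\item[(a)] the $m$-th modified diagonal of the Fermat curve of degree $d$, based at a point on a coordinate line, vanishes;
\item[(b)] the Fermat hypersurface of degree $d$ in $\PP^{m-1}$ is multiplicative;
\item[(c)] every smooth hypersurface of degree $d$ with an equation $f_1\oplus\dots\oplus f_m$ is multiplicative.
\end{enumerate}
\end{thm}

In Section \ref{ring} we apply these results to the tautological rings of the powers of $X$.
The last section compares our bound with the one predicted by the conjectures of Beilinson and Bloch.

\begin{con}
Varieties are defined over $\CC$, and $A^*(X)$ is the Chow ring with rational coefficients.
Projective spaces and bundles parameterize lines.
All forms have the same degree $d\geq 3$.
A form $f$ on a nonzero vector space $V$ is \emph{nonsingular} if its differential vanishes only at the origin.
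It then defines a smooth hypersurface $X_f\subset\PP(V)$.
The form $f\oplus g$ is nonsingular if and only if $f$ and $g$ are.
We write $F_k\subset\PP^{k-1}$ for the Fermat hypersurface $s_1^d+\dots+s_k^d=0$.
\end{con}

\section{Tautological classes on products of a hypersurface}\label{basic}

This section collects standard facts about the diagonals of a hypersurface; compare \cite{V,FLV2}.
Let $X\subset\PP^{n+1}$ be smooth of degree $d$, with $n\geq 1$.
A class on $X$ is called \emph{ambient} if it is restricted from $\PP^{n+1}$, that is, if it is a polynomial in $h$.
On a product, subscripts denote pull-backs from the corresponding factors.
Put
$$\epsilon:=\frac1d\sum_{a=0}^n h_1^ah_2^{n-a},\qquad \tau:=\Delta-\epsilon\in A^n(X^2).$$
Both are symmetric idempotent correspondences.
The graph of the inclusion of $X$ has class $\sum_{a+b=n+1}h_1^ah_2^b$ in $X\times\PP^{n+1}$.
Its restriction to $X^2$ is $d\,h_2\Delta$.
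It follows that $h_2\Delta=h_2\epsilon$, and by symmetry
\begin{equation}\label{htau}
h_1\tau=h_2\tau=0.
\end{equation}

Now let $X_1,\dots,X_k$ be smooth hypersurfaces of positive dimensions $n_1,\dots,n_k$.
Let $\pi_i$ be the action of $\tau$ in the $i$-th factor on $A^*(X_1\times\dots\times X_k)$, and let $\pi:=\pi_1\cdots\pi_k$.
If $\rho_i$ is the projection forgetting the $i$-th factor, then
\begin{equation}\label{proj}
z-\pi_iz=\frac1d\sum_{a=0}^{n_i} h_i^{n_i-a}\times\rho_{i*}(h_i^a z).
\end{equation}
The operators $\pi_i$ commute, and $\pi_i$ kills every class $h_i^a\times z'$, where $a\geq 0$ and $z'$ is a class on the product of the other factors.
Together with \eqref{proj} this gives:

\begin{lem}\label{kernel}
The kernel of $\pi$ is spanned by the classes $h_i^a\times z'$ with $1\leq i\leq k$ and $a\geq 0$.
\end{lem}

\begin{dfn}
Let $\delta_k\in A_n(X^k)$ be the class of the small diagonal.
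Its primitive part is
$$\gamma_k(X):=\pi(\delta_k)\in A_n(X^k).$$
\end{dfn}

\begin{prop}\label{mult}
We have $\gamma_3(X)=\tau_{1,2}\tau_{1,3}-o_1\tau_{2,3}$.
The hypersurface $X$ is multiplicative if and only if $\gamma_3(X)=0$.
In this case the product of two classes of positive codimension on $X$ is ambient.
\end{prop}

\begin{proof}
Since $\delta_3=\Delta_{1,2}\Delta_{1,3}$, we have $\pi_2\pi_3\delta_3=\tau_{1,2}\tau_{1,3}$.
Apply \eqref{proj} to this class with $i=1$.
By \eqref{htau} only the term $a=0$ survives, and it equals $o_1\tau_{2,3}$ because $\tau$ is idempotent.
This proves the formula for $\gamma_3(X)$.

Relation \eqref{htau} also gives $\tau_{1,2}\epsilon_{1,3}=\tau_{1,2}o_3$.
Expanding $\delta_3=(\tau_{1,2}+\epsilon_{1,2})(\tau_{1,3}+\epsilon_{1,3})$, we obtain
\begin{equation}\label{delta}
\delta_3=\gamma_3(X)+\tau_{1,2}o_3+\tau_{1,3}o_2+\tau_{2,3}o_1+\epsilon_{1,2}\epsilon_{1,3}.
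\end{equation}
The last term is the polynomial in \eqref{BV}, so \eqref{BV} is equivalent to $\gamma_3(X)=0$.

Finally, $z\cdot z'=\pr_{3*}(z_1z_2'\,\delta_3)$.
If $z$ and $z'$ have positive codimension, the terms of \eqref{BV} containing $o_1$ or $o_2$ contribute nothing.
The other terms contribute ambient classes.
\end{proof}

\begin{rem}
The natural Chow--K\"unneth decomposition of $X$ places the projector $\frac1d h_1^{n-a}h_2^a$ in degree $2a$ and $\tau$ in degree $n$.
It is self-dual, so it is multiplicative exactly when $\delta_3$ has pure degree $4n$ for the product decomposition of $X^3$.
In \eqref{delta} the class $\gamma_3(X)$ has degree $3n$ and the other terms on the right have degree $4n$.
Hence our terminology agrees with that of \cite{SV}.
\end{rem}

\section{The modified diagonals of the Fermat curve}\label{curve}

Let $C=F_3$ be the Fermat curve.
The tangent line at a point of $C$ on a coordinate line meets $C$ only at that point.
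Such a point therefore has class $o=h/d$.
We fix one and denote it by $o$ as well.

For a nonempty set $I\subseteq\{1,\dots,m\}$ let $\Delta_I\subset C^m$ be the curve on which the coordinates in $I$ coincide and all the others equal $o$.
Gross and Schoen \cite{GS} introduced the modified diagonal
$$\Gamma^m:=\sum_{I\neq\emptyset}(-1)^{m-|I|}\Delta_I.$$
For $m\geq 2$ we have $\rho_{i*}\Gamma^m=0$ and $o_i\Gamma^m=0$, so that $\pi\Gamma^m=\Gamma^m$ by \eqref{proj}.
Moreover $\pi\Delta_I=0$ for every proper subset $I$.
Hence $\Gamma^m=\gamma_m(C)$.

Qiu and Zhang \cite{QZ} and Laga and Shnidman \cite{LS} proved the vanishing of the third modified diagonal of certain curves with automorphisms, by placing it in a motive without cohomology.
We apply this device to the partial products in the algebra structure of the motive of $C$.
We need the following results of Kimura \cite{K}: motives of curves are finite dimensional, this property passes to sums, tensor products and direct summands, and a finite dimensional motive with zero cohomology is zero.
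The last statement remains true with coefficients in a number field, by restriction of scalars.

\begin{thm}\label{fermat}
If $2^m-2>(d-1)(d-2)$, then $\gamma_m(C)=0$.
\end{thm}

\begin{proof}
We use contravariant Chow motives with coefficients in $\QQ(\mu_d)$.
Pull-back to the diagonal makes $\hh(C)$ a commutative and associative algebra.
The point $o$ gives a decomposition $\hh(C)=\mathbf{1}\oplus\hh^1\oplus\hh^2$, where $\hh^1$ is the image of $\tau$ and $\hh^2$ is the image of $o_*$.
The summand $\mm:=\hh^1\oplus\hh^2$ is the kernel of the algebra homomorphism $o^*$, so it is an ideal.
By the projection formula, the multiplication
\begin{equation}\label{socle}
\mm\otimes\hh^2\longrightarrow\hh(C)\quad\text{is zero.}
\end{equation}

The group $G=\mu_d^3/\mu_d$ acts on $C$.
It fixes the class $o$ and hence preserves the decomposition.
Its characters are the triples $a\in(\Z/d)^3$ with sum zero.
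Write $\mm=\bigoplus_a\mm_a$ for the decomposition into eigenspaces.
Multiplication maps $\mm_a\otimes\mm_b$ to $\mm_{a+b}$.

Let $A$ be the set of characters with three nonzero entries, so that $|A|=(d-1)(d-2)$.
The representation $H^1(C)$ is the sum of the characters in $A$, each with multiplicity one; see \cite{SK}.
Kimura's theorem gives the following:
\begin{itemize}
\item $\mm_0=\hh^2$, and $\mm_a=0$ for $a\notin A\cup\{0\}$;
\item $\Sym^2\mm_a=0$ for $a\in A$.
\end{itemize}
For the second assertion, note that the cohomology of $\mm_a$ is a line in odd degree.
The transposition acts by $-1$ on its tensor square.

The small diagonal, viewed as a morphism $\hh(C)^{\otimes m}\to\mathbf{1}(-1)$, is the $m$-fold multiplication followed by the trace.
The cycle $\gamma_m(C)$ is its restriction to $(\hh^1)^{\otimes m}$.
Suppose that $\gamma_m(C)\neq 0$.
Then there are $a_1,\dots,a_m\in A$ for which the multiplication
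$$\mu:\mm_{a_1}\otimes\dots\otimes\mm_{a_m}\longrightarrow\hh(C)$$
is not zero.
For $I\subseteq\{1,\dots,m\}$ put $a_I:=\sum_{i\in I}a_i$.

Let $I$ be nonempty and proper.
Multiplying the factors indexed by $I$ first, we see that $\mu$ factors through $\mm_{a_I}\otimes\mm$.
Hence $\mm_{a_I}\neq 0$, and $a_I\neq 0$ by \eqref{socle}.
This shows that $a_I\in A$.

Suppose that two different nonempty proper subsets $I,J$ satisfy $a_I=a_J$.
The disjoint sets $I'=I\setminus J$ and $J'=J\setminus I$ then have the same sum $b$.
At least one of them is nonempty, so $b\in A$.
Since $b\neq 0$, both are nonempty.
We compute $\mu$ by multiplying the factors in $I'$, then those in $J'$, and then the two results, before bringing in any remaining factors.
The third operation is the multiplication $\mm_b\otimes\mm_b\to\hh(C)$.
By commutativity it factors through $\Sym^2\mm_b=0$.
This contradicts $\mu\neq 0$.

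Thus $I\mapsto a_I$ embeds the set of nonempty proper subsets into $A$, and $2^m-2\leq(d-1)(d-2)$.
\end{proof}

Embed $C$ in its Jacobian by means of $o$, and let $[C]=\sum_j C_{(j)}$ be the Beauville decomposition \cite{B}.
Multiplication by $k$ acts on $C_{(j)}$ by $k_*C_{(j)}=k^{j+2}C_{(j)}$.

\begin{cor}
The component $C_{(j)}$ is zero in the Chow group for all $j\geq m(d)-2$.
\end{cor}

\begin{proof}
We argue as in \cite{MY}.
Let $m=m(d)$.
The push-forward of $\Gamma^m$ by the sum map is
$$\sum_{k=1}^m(-1)^{m-k}\binom mk k_*[C]=\sum_j m!\,S(j+2,m)\,C_{(j)}.$$
The Stirling numbers $S(j+2,m)$ are positive for $j+2\geq m$.
\end{proof}

\begin{rem}
The gonality of $C$ is $d-1$.
The theorem of Colombo and van Geemen \cite{CG} gives the vanishing of $C_{(j)}$ modulo algebraic equivalence for $j\geq d-2$.
For Fermat curves this bound is therefore exponentially far from the truth.
\end{rem}

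\section{Joins}\label{joins}

A line joining a point of $X_f$ to a point of $X_g$ lies on $X_{f\oplus g}$.
This construction underlies the inductive structure of Fermat varieties found by Shioda and Katsura \cite{SK} and by Ran \cite{R}.
We need a version of it for Chow groups and for several summands, and we include the proofs.

\subsection{Two sources of ambient classes}

Let $f,g$ be nonsingular forms on $V,W$, and let $Y=X_{f\oplus g}$.

\begin{lem}\label{cone}
Every cycle on $Y$ which is supported in $\PP(V)$ has an ambient class.
\end{lem}

\begin{proof}
Let $Z$ be a subvariety of $Y\cap\PP(V)=X_f$, and choose $e\in W$ with $g(e)\neq 0$.
The cone over $Z$ with vertex $[e]$ consists of the points $[v+te]$ with $v$ in the affine cone of $Z$.
The equation of $Y$ restricts to $t^dg(e)$ on it.
So this cone meets $Y$ properly in the cycle $d[Z]$.
\end{proof}

Assume now that $\dim V\geq 3$.
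Let $T$ be a smooth projective variety, and let $S\subset W\otimes\OO_T$ be a nonzero subbundle on whose fibers $g$ vanishes.
Let $L$ be the tautological line bundle of $\PP(V)$.
The projective bundle $E=\PP(L\oplus S)$ over $X_f\times T$ has two natural maps
$$p:E\to X_f\times T,\qquad q:E\to Y.$$
We define
$$j_S:=q_*p^*:A^*(X_f\times T)\longrightarrow A^*(Y).$$

\begin{lem}\label{linear}
The class $j_S(h^a\times z)$ is ambient for all $a\geq 0$ and all $z\in A^*(T)$.
\end{lem}

\begin{proof}
We may assume that $a\leq\dim X_f$.
Let $E'$ be the bundle $\PP(L\oplus S)$ over $\PP(V)\times T$, with its map $\beta:E'\to\PP(V\oplus W)$.
At a point $[tv+w]$ of $E'$ the equation of $Y$ takes the value $t^df(v)$.
Hence
$$\beta^*Y=E+dD,\qquad D=\{t=0\}=\PP(V)\times\PP(S).$$
Let $\alpha\in A^*(E')$ be the pull-back of $h^a\times z\in A^*(\PP(V)\times T)$.
The projection formula for Cartier divisors \cite[Proposition 2.3]{F} gives the following equality in $A^*(Y)$:
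$$(\beta_*\alpha)|_Y=j_S(h^a\times z)+d\,(\beta|_D)_*(\alpha|_D).$$
The map $\beta|_D$ factors through the projection to $\PP(S)$.
This projection kills $\alpha|_D$, because $a<\dim\PP(V)$.
So the last term is zero, and the left side is ambient.
\end{proof}

\subsection{The join detects primitive classes}

Let $f_1,\dots,f_k$ be nonsingular forms on $V_1,\dots,V_k$, where $k\geq 2$ and $\dim V_i\geq 3$.
Put $X_i=X_{f_i}$ and $Y=X_{f_1\oplus\dots\oplus f_k}$.
Let $L_i$ be the tautological line bundle of $\PP(V_i)$.
Consider the bundle $E=\PP(L_1\oplus\dots\oplus L_k)$ over $X_1\times\dots\times X_k$, with its projection $p$ and its natural map $q$ to $Y$.
The \emph{join} is the map
$$j:=q_*p^*:A^*(X_1\times\dots\times X_k)\longrightarrow A^*(Y).$$

\begin{prop}\label{join}
The class $j(z)$ is ambient if and only if $\pi z=0$.
\end{prop}

\begin{proof}
For each $i$ the map $j$ is of the form $j_S$, with $f=f_i$, $T=\prod_{l\neq i}X_l$ and $S=\bigoplus_{l\neq i}L_l$.
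Lemmas \ref{kernel} and \ref{linear} therefore show that $j(z)$ is ambient when $\pi z=0$.

For the converse, let $\E$ be the bundle $\PP(L_1\oplus\dots\oplus L_k)$ over $\prod_i\PP(V_i)$.
A point of $\E$ consists of lines $x_i\subset V_i$ and vectors $u_i\in x_i$, not all zero, taken up to a common scalar.
The map
$$\beta:\E\to\PP(V_1\oplus\dots\oplus V_k),\qquad (x,u)\mapsto[u],$$
is an isomorphism over the open set where all $u_i$ are nonzero.

The divisor $\widetilde Y:=\beta^{-1}(Y)$ is smooth.
Indeed, at each point some $u_i$ is nonzero.
The total space of $L_i$ is locally isomorphic to $V_i$ there, so the differential of $\sum_l f_l(u_l)$ does not vanish.
The inclusion $e:E\to\widetilde Y$ has codimension $k-1$.
We define
$$\Phi:=\pi\,p_*e^*:A^*(\widetilde Y)\longrightarrow A^*(X_1\times\dots\times X_k)$$
and establish three properties of this map.

\begin{enumerate}
\item[(i)]
\emph{The map $\Phi$ kills the pull-backs of ambient classes of $Y$.}
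The push-forward by $p$ of a power of the hyperplane class is a Segre class of $\bigoplus_i L_i$.
It is a polynomial in the $h_i$, so it lies in the kernel of $\pi$.

\item[(ii)]
\emph{The map $\Phi$ kills the classes supported on $D_i:=\widetilde Y\cap\{u_i=0\}$.}
Let $E_i\subseteq\widetilde Y_i$ be the varieties constructed in the same way from the forms $f_l$ with $l\neq i$.
Then
$$D_i=\PP(V_i)\times\widetilde Y_i,\qquad E\cap D_i=X_i\times E_i$$
as schemes.
The intersection is smooth of codimension $k-1$ in $D_i$, hence transversal.
Every class on $D_i$ has the form $\sum_a h_i^a\times y_a$.
Applying $p_*e^*$ to its push-forward gives $\sum_a h_i^a\times p_*(y_a|_{E_i})$.
This is killed by $\pi$.

\item[(iii)]
\emph{We have $\Phi(e_*p^*z)=(-d)^{k-1}\pi z$.}
Let $N$ be the normal bundle of $E$ in $\widetilde Y$.
On a fiber $\PP^{k-1}$ of $p$, the normal bundle sequence of $E\subset\widetilde Y\subset\E$ reads
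$$0\to N\to\OO^{\oplus k}\to\OO(d)\to 0.$$
Hence $p_*c_{k-1}(N)=(-d)^{k-1}$, and the claim follows from the self-intersection formula.
\end{enumerate}

Suppose that $j(z)$ is ambient.
The classes $e_*p^*z$ and $\beta^*j(z)$ have the same restriction to the complement of $\bigcup_iD_i$ in $\widetilde Y$.
Their difference is thus supported on $\bigcup_iD_i$.
By (i) and (ii) we get $\Phi(e_*p^*z)=0$, and (iii) gives $\pi z=0$.
\end{proof}

\section{The relation on the Segre variety}\label{segre}

Fix $k\geq 3$.
For a nonsingular form $f$ on $V$, let $f^{\oplus k}$ be the sum of $k$ copies of $f$.
It is a form on $\CC^k\otimes V$, and we denote its hypersurface by $Y_f$.
On decomposable tensors this form factors:
\begin{equation}\label{factor}
f^{\oplus k}(s\otimes v)=(s_1^d+\dots+s_k^d)\,f(v).
\end{equation}
In particular, the Segre embedding maps $F_k\times\PP(V)$ into $Y_f$.
We define
$$\Sigma_f:=[F_k\times\PP(V)]\in A^*(Y_f).$$

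\begin{prop}\label{criterion}
Let $\dim V\geq 3$.
Then $\gamma_k(X_f)=0$ if and only if $\Sigma_f$ is ambient.
\end{prop}

\begin{proof}
By \eqref{factor}, the Segre variety $\PP^{k-1}\times\PP(V)$ meets $Y_f$ properly in the cycle
$$[\PP^{k-1}\times X_f]+[F_k\times\PP(V)].$$
The class of this cycle is ambient.
Consider the join for $k$ copies of $f$.
Over the small diagonal of $X_f^k$, the bundle $E$ is $\PP^{k-1}\times X_f$ and $q$ is the Segre embedding.
So the first summand is $j(\delta_k)$.
Now apply Proposition \ref{join}.
\end{proof}

When $f$ is a Fermat form, the two factors of the Segre variety play the same role.

\begin{cor}\label{duality}
For $k,m\geq 3$ we have $\gamma_k(F_m)=0$ if and only if $\gamma_m(F_k)=0$.
\end{cor}

\begin{proof}
Let $f$ be the Fermat form on $\CC^m$.
Then $f^{\oplus k}$ is the sum of the $d$-th powers of the entries of a $k\times m$ matrix.
Grouping the entries by columns exhibits it as the sum of $m$ copies of the equation of $F_k$.
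For the corresponding join, $\Sigma_f=[F_k\times\PP^{m-1}]$ is the image of the small diagonal of $F_k^m$.
By Proposition \ref{join} it is ambient exactly when $\gamma_m(F_k)=0$.
By Proposition \ref{criterion} it is ambient exactly when $\gamma_k(F_m)=0$.
\end{proof}

\section{Arbitrary summands}\label{summands}

The hypersurface $X_{f\oplus y^d}$ is the cyclic cover of $\PP(V)$ branched along $X_f$.
Multiplicativity of cyclic covers is also studied by Xu \cite{X}.
We show that this one cover controls all the sums $f\oplus g$.

\begin{thm}\label{replace}
Let $k\geq 3$ and let $f$ be a nonsingular form in at least two variables.
If $\gamma_k(X_{f\oplus y^d})=0$, then $\gamma_k(X_{f\oplus g})=0$ for every nonsingular form $g$.
\end{thm}

\begin{proof}
Let $f$ and $g$ be forms on $V$ and $W$.
Consider the subvariety
$$\Lambda:=\{([s\otimes v],[s]):[s]\in F_k,\ [v]\in\PP(V)\}\subset Y_f\times F_k.$$
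It does not depend on $g$.
Let $S_g$ be the bundle on $F_k$ whose fiber at $[s]$ is $s\otimes W\subset\CC^k\otimes W$.
By \eqref{factor} the form $g^{\oplus k}$ vanishes on its fibers.
Since $(f\oplus g)^{\oplus k}=f^{\oplus k}\oplus g^{\oplus k}$, we get a map
$$j_{S_g}:A^*(Y_f\times F_k)\longrightarrow A^*(Y_{f\oplus g}).$$
It attaches to the point $([s\otimes v],[s])$ the linear space $\PP\bigl(s\otimes(\CC v\oplus W)\bigr)$.
As the point moves in $\Lambda$, these spaces sweep out $F_k\times\PP(V\oplus W)$, and a general point of this variety lies on exactly one of them.
Therefore
\begin{equation}\label{sweep}
j_{S_g}(\Lambda)=\Sigma_{f\oplus g}.
\end{equation}

First take $g=y^d$.
Then $g^{\oplus k}$ is the equation of $F_k$, and $j_{S_g}$ is the join for the two forms $f^{\oplus k}$ and $g^{\oplus k}$.
The hypothesis and Proposition \ref{criterion} show that $\Sigma_{f\oplus y^d}$ is ambient.
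By \eqref{sweep} and Proposition \ref{join} we obtain $\pi_1\pi_2\Lambda=0$.
Formula \eqref{proj} for the factor $F_k$ now gives
$$\Lambda=(1-\pi_1)\Lambda+\frac1d\sum_{a=0}^{k-2}\pi_1(z_a)\times h^{k-2-a},\qquad z_a:=\pr_{1*}(h_2^a\Lambda)\in A^*(Y_f).$$

For $a\geq 1$ the class $h_2^a\Lambda$ is represented by a cycle on $\Lambda\cap\{s_k=0\}$.
So $z_a$ is supported on the locus in $Y_f$ where the $k$-th component in $V$ vanishes.
It is ambient by Lemma \ref{cone}, applied to $f^{\oplus(k-1)}\oplus f$.
Hence $\pi_1(z_a)=0$ for $a\geq 1$, and
\begin{equation}\label{Lambda}
\Lambda=(1-\pi_1)\Lambda+\frac1d\,\pi_1(z_0)\times h^{k-2}.
\end{equation}

Now let $g$ be arbitrary, and apply $j_{S_g}$ to \eqref{Lambda}.
By \eqref{proj} the first term is a sum of classes $h^a\times z$ with $z\in A^*(F_k)$.
Its image is ambient by Lemma \ref{linear}.
Since $k\geq 3$, the second term is supported on $Y_f\times\{s_k=0\}$.
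Its image is supported on the locus in $Y_{f\oplus g}$ where the $k$-th component in $W$ vanishes.
This image is ambient by Lemma \ref{cone}, applied to $(f^{\oplus k}\oplus g^{\oplus(k-1)})\oplus g$.

Thus $\Sigma_{f\oplus g}$ is ambient, and Proposition \ref{criterion} finishes the proof.
\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{equiv}]
Statement (a) says that $\gamma_m(F_3)=0$.
By Proposition \ref{mult}, statement (b) says that $\gamma_3(F_m)=0$.
They are equivalent by Corollary \ref{duality}, and (b) is a special case of (c).
To deduce (c) from (b), start with the form $y_1^d\oplus\dots\oplus y_m^d$ and replace $y_i^d$ by $f_i$, one index at a time.
By Theorem \ref{replace} with $k=3$, each replacement preserves multiplicativity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $m\geq m(d)\geq 3$.
Theorem \ref{fermat} gives statement (a) of Theorem \ref{equiv}, so $X$ is multiplicative.
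The assertion about products is part of Proposition \ref{mult}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
The first assertion is a case of Theorem \ref{main}.
For the second, take $r=m(d)-1$ and $N=n+2$.
The nonsingular forms $f$ in $N-r$ variables depend on $\binom{N-r+d-1}{d}$ parameters.
The orbits of $\mathrm{GL}_N$ have dimension at most $N^2$.
So our family has at least $\binom{N-r+d-1}{d}-N^2$ moduli, while $\dim\mathcal{M}_{d,n}=\binom{N+d-1}{d}-N^2$.
Both numbers are asymptotic to $N^d/d!$.
\end{proof}

\begin{ex}
Since $m(5)=4$, every smooth quintic with equation
$$x^5+y^5+z^5+g(w_1,\dots,w_l)$$
is multiplicative.
For $l=2$ this is a two-dimensional family of Calabi--Yau threefolds.
More generally $m(d)\leq d-1$ for $d\geq 5$.
So in every dimension $n\geq 3$ we obtain Calabi--Yau hypersurfaces with moduli for which the decomposition conjectured by Voisin holds.
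\end{ex}

\begin{ex}
Theorem \ref{replace} can be used with other starting points than Fermat forms.
For a nonsingular ternary quartic $f$, the surface $X_{f\oplus y^4}$ is a K3 surface and is multiplicative by \cite{BV}.
Hence every smooth quartic with equation $f(x_0,x_1,x_2)+g(w_1,\dots,w_l)$, $l\geq 1$, is multiplicative.
\end{ex}

\section{The tautological ring of $X^r$}\label{ring}

Let $R^*(X^r)$ be the subalgebra of $A^*(X^r)$ generated by the hyperplane classes $h_i$ and the diagonals $\Delta_{i,j}$.
Once the relation on $X^3$ is known, this ring can be described by reducing to standard monomials and applying invariant theory.
This was done by Tavakol \cite{T} for hyperelliptic curves, by Yin \cite{Y} for K3 surfaces, and by Fu, Laterveer and Vial \cite{FLV2} in the setting of hypersurfaces.
We recall the argument.

Let $P$ be the primitive cohomology of $X$ and put $b=\dim P$.
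When $n$ is even, define
$$\kappa:=\sum_{\sigma\in S_{b+1}}\operatorname{sgn}(\sigma)\prod_{i=1}^{b+1}\tau_{i,\,b+1+\sigma(i)}\in R^*(X^{2b+2}).$$
When $n$ is odd, define
$$\kappa:=\sum_{M}\ \prod_{\{i,j\}\in M}\tau_{i,j}\in R^*(X^{b+2}),$$
where $M$ runs through the perfect matchings of $\{1,\dots,b+2\}$.

\begin{thm}
Let $X$ be as in Theorem \ref{main}.
The kernel of the cycle class map on $R^*(X^r)$ is the ideal generated by the pull-backs of $\kappa$ under the projections.
In particular, it is zero for $r\leq b+1$.

If each $f_i$ has at most two variables, then $\kappa=0$.
In this case $R^*(X^r)$ injects into cohomology for every $r$, and its intersection pairings are perfect.
\end{thm}

\begin{proof}
For distinct indices $i,j,l$ we have the relations
$$h_i^{n+1}=0,\qquad h_i\tau_{i,j}=0,\qquad \tau_{i,j}^2=(-1)^nb\,o_io_j,\qquad \tau_{i,j}\tau_{i,l}=o_i\tau_{j,l}.$$
The last one is the vanishing of $\gamma_3(X)$.
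For the third, \eqref{htau} gives $\Delta_*o=o_1o_2$ and
$$\tau^2=\tau\cdot\Delta=\Delta_*\bigl(c_n(T_X)-(n+1)o\bigr).$$
The class $c_n(T_X)$ is ambient, of degree $n+1+(-1)^nb$.

These relations show that $R^*(X^r)$ is spanned by the monomials
$$\prod_{\{i,j\}\in M}\tau_{i,j}\cdot\prod_{i\notin I}h_i^{a_i},$$
where $M$ is a perfect matching of a subset $I\subseteq\{1,\dots,r\}$ and $0\leq a_i\leq n$.
We have $H^*(X)=P\oplus\bigoplus_a\QQ h^a$.
Monomials with different data $(I,a)$ lie in different summands of the K\"unneth decomposition.
It is therefore enough to know the relations in $P^{\otimes I}$ among the perfect matchings of $I$.

Let $G_P$ be the orthogonal or symplectic group of the intersection form on $P$.
By the second fundamental theorem of invariant theory \cite{W}, these relations are spanned by the products of a pull-back of $\kappa$ with a matching of the remaining indices.
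For odd $n$ the signs of the Pfaffian are absorbed by the sign rule for odd classes.
This proves the first part.

The class $\kappa$ lies in the Chow group of $\Lambda^{b+1}\mathfrak{t}\otimes\mathfrak{t}^{\otimes(b+1)}$ for even $n$, and of $\Sym^{b+2}\mathfrak{t}$ for odd $n$, where $\mathfrak{t}=(X,\tau)$.
These motives have no cohomology.
So $\kappa=0$ if the motive of $X$ is finite dimensional.

For sums of forms in at most two variables, we prove finite dimensionality by induction on the number of variables, using the construction of \cite{SK}.
With at most three variables the hypersurface has dimension at most one, and the claim is known.
Otherwise write the equation as $f\oplus g$ with $g$ binary, and choose $\zeta$ with $\zeta^d=-1$.
The formula
$$([v:y],[w:z])\longmapsto[zv:\zeta yw]$$
defines a surjective morphism onto $X_{f\oplus g}$ from the blow-up of $X_{f\oplus y^d}\times X_{g\oplus z^d}$ along $X_f\times X_g$.
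The four hypersurfaces in this blow-up involve fewer variables, which completes the induction.

Finally, by the first fundamental theorem the image of $R^*(X^r)$ is the ring of $G_P$-invariants in $H^*(X^r)$.
Since $G_P$ is reductive, Poincar\'e duality restricts to a perfect pairing on this ring.
\end{proof}

\section{Concluding remarks}

Three summands are not enough in Theorem \ref{main}, as the Fermat quartic curve shows.
In particular, the value $m(4)=4$ is optimal.

The conjectures of Beilinson and Bloch \cite{Be,Bl} predict that four summands suffice in every degree.
Indeed, the cycle $\gamma_4(F_3)$ is defined over $\overline{\QQ}$.
It lies in the motive $(\hh^1)^{\otimes 4}$, whose cohomology is concentrated in degree $4$.
Its cycle class and its Abel--Jacobi invariant involve the degrees $6$ and $5$, so both are zero.
The conjectured injectivity of the Abel--Jacobi map over $\overline{\QQ}$ would then force $\gamma_4(F_3)=0$.
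By Theorem \ref{equiv}, all sums of four nonsingular complex forms would define multiplicative hypersurfaces, however transcendental their coefficients are.
Conversely, a single non-multiplicative sum of four forms would refute that conjecture.
We have proved the predicted bound only for $d\leq 5$.

Our method says nothing about hypersurfaces whose equation does not split.
Proposition \ref{criterion} still applies to them.
It reduces their multiplicativity to a question about one family of linear spaces, parameterized by the Fermat curve.

\end{document}
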